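\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Star-shaped solutions of delay differential equations with a convex potential:
Global dynamics and the formation of a single traffic jam}
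\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behavior of the system $\dot x(t)=-A\nabla H(x(t-1))$ in any
dimension, where $A+A^\top$ is positive definite and the strictly convex potential $H$ is
invariant under $S=-AA^{-\top}$. An explicit Lyapunov functional shows that the dynamics enforces
the star-shaped symmetry $x(t+2)=Sx(t)$, which is usually imposed as an ansatz. If $H$ is analytic
and subquadratic, every solution converges to one solution with this symmetry. For an open and
dense set of initial histories the limit is spectrally stable, and we characterize this property
variationally. The class contains Newell's car-following model on a circuit. For any number of
cars and any bounded analytic velocity function with positive slope, we prove that every solution
converges to a traveling wave satisfying Whitham's relation, and that a generic solution converges
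to the uniform flow or to a wave with exactly one jam. This behavior was observed numerically in
the 1990s. For the hyperbolic tangent model the stable waves are given by elliptic functions, and
on long circuits their extreme headways obey an equal-area rule.
\end{abstract}
{\raggedright\noindent\textbf{Keywords:} delay differential equations, star-shaped periodic
solutions, Lyapunov functional, Floquet multipliers, car-following model, traveling waves\par}

\section{Introduction}

A delay differential equation (DDE) generates a semiflow on a space of functions, so its solutions
can be much more complicated than the number of unknowns suggests. For scalar equations with
monotone feedback, and for cyclic systems of the same kind, counting sign changes leads to a
Poincar\'e--Bendixson theorem \cite{MPS}. For most systems no such counting function is available.
Their periodic solutions are found by bifurcation theory, variational methods or rigorous
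numerics, and these methods do not tell us what a typical solution does.

Many known periodic solutions share a resonance: a time shift by twice the delay acts on them as a
linear map. Kaplan and Yorke \cite{KY} constructed solutions of $\dot x(t)=-f(x(t-1))$, with $f$
odd, such that $x(t+2)=-x(t)$. L\'opez-Nieto \cite{LN} proved that all periodic solutions have
this symmetry when the feedback is monotone. For systems, symmetric solutions have been obtained
from critical point theory and bifurcation theory; see, for example, \cite{GY,Lu}.
Hara \cite{Hara} observed star-shaped orbits of the planar system
\begin{equation}\label{eq:hara}
\dot x(t)=-\alpha\bigl(1-|x(t)|^2\bigr)R(\theta)x(t-1),
\end{equation}
where $R(\theta)$ is the rotation by $\theta$. Motonaga and Takayasu recently showed that these
orbits are another instance of the resonance.

\begin{theorem}[Motonaga--Takayasu \cite{MT}]
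For seven explicit pairs $(\theta,\alpha)$, the system \eqref{eq:hara} has a periodic solution
with nonconstant modulus such that $x(t+2)=R(2\theta-\pi)x(t)$.
\end{theorem}

Their proof is computer-assisted. The symmetry is read off from numerical Fourier coefficients and
then imposed, and stability and attraction are left open.

The same resonance is an old observation in traffic theory. In Newell's model \cite{Newell}, the
$n$-th car has position $X_n$ and headway $h_n=X_{n+1}-X_n$, and it moves according to
$\dot X_n(t)=V(h_n(t-1))$. Here $V$ is increasing, and the unit of time is the reaction time. For
$N\ge2$ cars on a circuit of length $N\ell$, this gives
\begin{equation}\label{eq:ring}
\dot h_n(t)=V\bigl(h_{n+1}(t-1)\bigr)-V\bigl(h_n(t-1)\bigr),\qquad
n\in\Z/N\Z,\qquad \sum_n h_n=N\ell .
\end{equation}
The uniform flow $h_n\equiv\ell$ is known to be linearly unstable when
\begin{equation}\label{eq:unstable}
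2V'(\ell)>\frac{\pi/N}{\sin(\pi/N)} .
\end{equation}
For exponential $V$, Whitham \cite{Whitham} found exact traveling waves of the form
\begin{equation}\label{eq:whitham}
h_n(t)=\phi(t+2n),
\end{equation}
in which each car repeats the motion of its leader two reaction times later. This is called
Whitham's relation. For $V$ of hyperbolic tangent type, Igarashi, Itoh and Nakanishi \cite{IIN}
and Hasebe, Nakayama and Sugiyama \cite{HNS} found waves \eqref{eq:whitham} given by elliptic
functions. Such waves can have one or several jams. We summarize the simulations in
\cite{HNS,IIN,IINOY,Nak} as a conjecture; the wording is ours.

\begin{conjecture}\label{conj}
Suppose that \eqref{eq:unstable} holds.
\begin{enumerate}
\item The pattern that develops satisfies Whitham's relation, also for functions $V$ for which no
exact solution is known.
\item For the hyperbolic tangent model, a typical solution may stay near waves with several jams
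for a long time, but it finally approaches an elliptic wave with one jam.
\end{enumerate}
\end{conjecture}

Nakanishi \cite{Nak} raised the question of the stability and the domains of attraction of the
waves with several jams. Merging of jams has also been computed for a second-order model with
delay \cite{OKW}, and Ikeda and Miyaji \cite{IM} have constructed stop-and-go waves for the
second-order model without delay. We know of no earlier proof of global convergence for
\eqref{eq:ring} in the range \eqref{eq:unstable}.

In this paper, we explain the resonance and determine the global dynamics for the class of systems
\begin{equation}\label{eq:DDE}
\dot x(t)=-A\,\nabla H\bigl(x(t-1)\bigr),\qquad x(t)\in\R^d .
\end{equation}
We write $A^{-\top}=(A^\top)^{-1}$ and put
\[
S=-AA^{-\top}.
\]
Hypotheses (H1) and (H2) below are always assumed, and (H3) only where stated.
\begin{enumerate}[label=(H\arabic*),leftmargin=3.5em]
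\item The matrix $A+A^\top$ is positive definite.
\item $H$ is of class $C^2$, its Hessian $H''$ is positive definite everywhere, and $H(Sx)=H(x)$.
\item $\nabla H(x)=o(|x|)$ as $|x|\to\infty$.
\end{enumerate}
For $d=1$ we have $S=-1$, and \eqref{eq:DDE} is the equation of Kaplan and Yorke with monotone
feedback. For $A=\alpha R(\theta)$ with $\alpha>0$ and $|\theta|<\pi/2$, we have
$S=R(2\theta-\pi)$, the rotation found in \cite{MT}. The potential need not be radial, since only
this one rotation has to preserve it. Finally, \eqref{eq:ring} belongs to the class for every
$V\in C^1$ with $V'>0$, and $S$ is then the cyclic shift of the cars. Hara's system
\eqref{eq:hara} itself is not of the form \eqref{eq:DDE}, and we make no claim about it.

The phase space is $\cC=C([-1,0],\R^d)$ with the maximum norm, and $x_t(s)=x(t+s)$. If $x$ is the
solution with $x_0=\varphi$, we set
\[
F\varphi=S^{-1}x_2 .
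\]

\begin{definition}[Star-shaped solution]
A solution $x_*$ of \eqref{eq:DDE} on $\R$ is \emph{star-shaped} if
\[
x_*(t+2)=Sx_*(t)\qquad(t\in\R).
\]
Its \emph{multipliers} are the nonzero eigenvalues of the compact operator $DF((x_*)_0)$. It is
\emph{spectrally stable} if no multiplier has modulus greater than one.
\end{definition}

The name follows \cite{Hara,MT}, but we do not exclude the zero solution or solutions of constant
modulus. If $S^p=I$, then $x_*$ has period $2p$, and the $p$-th powers of its multipliers are its
usual Floquet multipliers. Our first main theorem is the following.

\begin{theorem}[Global dynamics]\label{thm:A}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every bounded solution of \eqref{eq:DDE} satisfies $x(t+2)-Sx(t)\to0$ as $t\to\infty$. In
particular, every periodic solution is star-shaped. Under \textup{(H3)}, all solutions are bounded
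for $t\ge0$.
\item A star-shaped solution has no multiplier on the unit circle except possibly $1$, which is
semisimple. It is spectrally stable if and only if the quadratic form $Q$ in \eqref{eq:Q} is
nonnegative.
\item If $H$ is real analytic, then for every bounded solution $x$ there is a star-shaped solution
$x_*$ with $x(t)-x_*(t)\to0$ as $t\to\infty$.
\item If $H$ is real analytic and \textup{(H3)} holds, then $x_*$ is spectrally stable for all
initial histories in an open and dense subset of $\cC$.
\end{enumerate}
\end{theorem}

For \eqref{eq:ring} we can also describe the stable solutions. We call a solution
\eqref{eq:whitham} a \emph{single-jam wave} if, after a translation of time, the $2N$-periodic
profile $\phi$ is even and strictly decreasing on $[0,N]$. Each car then brakes once and
accelerates once per period.

\begin{theorem}[Formation of a single jam]\label{thm:B}
Let $N\ge2$ and $\ell\in\R$, and let $V:\R\to\R$ be real analytic with $V'>0$ and $V(h)=o(|h|)$ as
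$|h|\to\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every solution of \eqref{eq:ring} there is a solution of the form \eqref{eq:whitham},
possibly constant, such that $h_n(t)-\phi(t+2n)\to0$ for all $n$ as $t\to\infty$.
\item Every spectrally stable wave is the uniform flow or a single-jam wave.
\item For an open and dense set of initial histories, the limit in \textup{(a)} is spectrally
stable. Under \eqref{eq:unstable}, it is then a single-jam wave.
\item Suppose that $V'=p_0+p_1V+p_2V^2$ with constants $p_j$, as for the hyperbolic tangent model.
Then the velocity profile $u=V(\phi)$ of every spectrally stable wave satisfies $\dot u^2=P(u)$
for a polynomial $P$ of degree at most four. Thus $u$ is an elliptic function, possibly
degenerate.
\item Suppose that $2V'-1$ is positive on a bounded open interval containing $\ell$ and negative
outside its closure. Then there is exactly one pair $h_-<h_+$ with
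\begin{equation}\label{eq:maxwell}
\frac{V(h_+)-V(h_-)}{h_+-h_-}=\frac12,\qquad
\frac1{h_+-h_-}\int_{h_-}^{h_+}V(h)\,dh=\frac{V(h_+)+V(h_-)}2 .
\end{equation}
If $\phi_N$ is the profile of any spectrally stable wave with $N$ cars, then $\min\phi_N\to h_-$
and $\max\phi_N\to h_+$ as $N\to\infty$. For each $\varepsilon>0$, the number of cars whose
headway is farther than $\varepsilon$ from both $h_\pm$ is bounded uniformly in $N$ and $t$.
\end{enumerate}
\end{theorem}

Parts (a)--(d) prove Conjecture~\ref{conj} for these functions $V$, with ``typical'' meaning open
and dense. Part (e) is Maxwell's equal-area rule. It shows that on a long circuit the headways
inside and outside the jam are independent of the generic initial history and of the density,
within the unstable range. The slope $1/2$ of the chord was seen numerically in \cite{IIN}.

The proofs use no computer assistance. The main new ingredients are the functional \eqref{eq:L}
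and the oscillation result in Proposition~\ref{prop:signs}. Several ideas come from elsewhere. The
use of convexity to force a period has a discrete-time ancestor in the theorems on symmetric
networks of Goles and Olivos \cite{GO}, Poljak and Turz\'ik \cite{PT} and Herz \cite{Herz}. The
underlying inequality for monotone nonlinearities is that of Zames and Falb \cite{ZF}, and Levin
and Nohel \cite{LeNo} gave an early Lyapunov functional for a DDE that is constant along periodic
orbits. The form $Q$ is the second variation of a dual action in the sense of Clarke and Ekeland
\cite{CE}. Convergence to one orbit is proved by the method of \L ojasiewicz and Simon
\cite{Loj,Simon}. Theorem~\ref{thm:B}(b) and (e) are nonlocal counterparts of results of Carr,
Gurtin and Slemrod \cite{CGS} on phase transitions, where the profiles solve a second-order
ordinary differential equation.

Section~\ref{sec:lyap} constructs the Lyapunov functional and derives the symmetry.
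Section~\ref{sec:stab} treats stability and convergence and proves Theorem~\ref{thm:A}.
Section~\ref{sec:ring} is devoted to the car-following model and proves Theorem~\ref{thm:B}. We
end with remarks on what remains open.

\section{Derivation of the star-shaped symmetry}\label{sec:lyap}

Solutions of \eqref{eq:DDE} exist for all $t\ge0$ by the method of steps, and $F$ is of class
$C^1$. We normalize $H(0)=0$. The letters $c$ and $C$ denote positive constants that may change
from line to line.

\subsection{The matrix $S$}

The definition of $S$ gives
\begin{equation}\label{eq:alg}
A^{-1}S=-A^{-\top},\quad S^{-1}=-A^\top A^{-1},\quad AS^{-\top}=SA,\quad S^\top A^{-1}S=A^{-1}.
\end{equation}

\begin{lemma}[Equivariance]\label{lem:S}
The matrix $I-S$ is invertible, and the powers $S^k$, $k\in\Z$, are uniformly bounded. If $x$
solves \eqref{eq:DDE}, so does $S^kx$.
\end{lemma}

\begin{proof}
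The matrix $I-S=(A+A^\top)A^{-\top}$ is invertible by (H1). By (H2),
$\nabla H(Sx)=S^{-\top}\nabla H(x)$. This and \eqref{eq:alg} give the last assertion. Taking
$x=0$ gives $\nabla H(0)=0$. By strict convexity, $\{H\le1\}$ is then a compact neighborhood of
the origin, and every $S^k$ preserves it.
\end{proof}

It follows that $F^k\varphi=S^{-k}x_{2k}$, and that the fixed points of $F$ are exactly the
initial histories of the star-shaped solutions.

\subsection{The Lyapunov functional}

If a function $y$ satisfies $\dot y=-Av(\cdot-1)$ at the times $t$ and $t-1$, then
\eqref{eq:alg} gives
\begin{equation}\label{eq:basic}
\frac{d}{dt}\ip{A^{-1}y(t)}{y(t-1)}=\ip{v(t-2)}{S^{-1}y(t)}-\ip{v(t-1)}{y(t-1)} .
\end{equation}
We introduce
\[
H^\sharp(x)=\ip{\nabla H(x)}{x}-H(x),\qquad D(y,x)=H(y)-H(x)-\ip{\nabla H(x)}{y-x}.
\]
By (H2), $D\ge0$, and $D(y,x)\ge c|y-x|^2$ on bounded sets. For a solution $x$ on $[-1,\infty)$
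and $t\ge1$, define
\begin{equation}\label{eq:L}
\cL(t)=\ip{A^{-1}x(t)}{x(t-1)}+\int_{t-2}^{t-1}H^\sharp(x(s))\,ds-\int_{t-1}^tH(x(s))\,ds .
\end{equation}

\begin{proposition}[Dissipation]\label{prop:L}
For $t>1$,
\begin{equation}\label{eq:diss}
\dot\cL(t)=-D\bigl(S^{-1}x(t),\,x(t-2)\bigr).
\end{equation}
Under \textup{(H3)}, the solutions starting in a bounded subset of $\cC$ are uniformly bounded on
$[-1,\infty)$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:basic} with $y=x$ and $v=\nabla H(x)$. The terms of $\dot\cL(t)$ at time $t-1$
cancel, because $H^\sharp(x)+H(x)=\ip{\nabla H(x)}{x}$. What remains is
\[
\ip{\nabla H(x(t-2))}{S^{-1}x(t)}-H^\sharp(x(t-2))-H(x(t)).
\]
Since $H(x(t))=H(S^{-1}x(t))$, this is \eqref{eq:diss}.

Assume (H3). For every $\varepsilon>0$ we have $H(x)\le\varepsilon|x|^2+C_\varepsilon$, and hence
\[
H^\sharp(x)=\max_y\bigl(\ip{\nabla H(x)}{y}-H(y)\bigr)\ge
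\frac{|\nabla H(x)|^2}{4\varepsilon}-C_\varepsilon .
\]
Let $\rho=\norm{\dot x}_{L^2(t-1,t)}$, so that $|x(s)-x(t)|\le\rho$ on $[t-1,t]$. The form
$\ip{A^{-1}x}{x}$ is positive definite by (H1). With $c$ and $C$ depending only on $A$, we get
\[
\cL(t)\ge c|x(t)|^2-C\rho|x(t)|+\frac c\varepsilon\rho^2
-2\varepsilon\bigl(|x(t)|^2+\rho^2\bigr)-2C_\varepsilon .
\]
For small $\varepsilon$ this gives $\frac c2|x(t)|^2-2C_\varepsilon\le\cL(t)\le\cL(1)$.
\end{proof}

\subsection{Estimates for the map $F$}

For $\varphi\in\cC$, let $x$ be the solution with $x_0=\varphi$, and put
\[
\cE(\varphi)=\cL(1),\qquad \delta(t)=x(t+2)-Sx(t).
\]
By \eqref{eq:alg} and (H2), $\cE(S\varphi)=\cE(\varphi)$. Hence $\cE(F^k\varphi)=\cL(2k+1)$.

\begin{lemma}[Descent and gradient bounds]\label{lem:est}
Uniformly for $\varphi$ in a bounded subset of $\cC$,
\begin{gather}
c\norm{F^2\varphi-F\varphi}^2\le\max_{[0,2]}|\delta|^2\le
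C\bigl(\cE(\varphi)-\cE(F\varphi)\bigr),\label{eq:descent}\\
\norm{D\cE(\varphi)}\le C\norm{F\varphi-\varphi}.\label{eq:grad}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:diss}, $\cE(\varphi)-\cE(F\varphi)\ge c\int_{-1}^1|\delta|^2$. Since $\delta$ is a
difference of two solutions, $|\dot\delta(t)|\le C|\delta(t-1)|$ for $0<t<2$. Thus
$\max_{[0,2]}|\delta|\le C\int_{-1}^1|\delta|$. Together with
$F^2\varphi-F\varphi=S^{-2}\delta_2$, this proves \eqref{eq:descent}.

Let $\chi\in\cC$, and let $y$ solve $\dot y(t)=-AH''(x(t-1))y(t-1)$ with $y_0=\chi$. Since
$\nabla H^\sharp(x)=H''(x)x$,
\begin{align*}
D\cE(\varphi)\chi={}&\ip{A^{-1}y(1)}{x(0)}+\ip{A^{-1}x(1)}{y(0)}\\
&-\int_0^1\Bigl(\ip{A^{-1}\dot y(s)}{x(s-1)}+\ip{\nabla H(x(s))}{y(s)}\Bigr)ds .
\end{align*}
We substitute $\nabla H(x(s))=-A^{-1}\dot x(s+1)$, integrate by parts and use
$A^{-\top}=-A^{-1}S$. The result is
\[
D\cE(\varphi)\chi=\ip{A^{-1}\delta(0)}{y(1)}-\int_0^1\ip{A^{-1}\delta(s-1)}{\dot y(s)}\,ds .
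\]
Since $\delta_0=S(F\varphi-\varphi)$, this proves \eqref{eq:grad}.
\end{proof}

\section{Stability and convergence}\label{sec:stab}

\subsection{The multipliers and the dual action}

Fix a star-shaped solution $x_*$, and put $B(t)=H''(x_*(t))$ and $M=DF((x_*)_0)$. Then
$B(t+2)=S^{-\top}B(t)S^{-1}$, and $M\chi=S^{-1}y_2$, where
\begin{equation}\label{eq:var}
\dot y(t)=-AB(t-1)y(t-1),\qquad y_0=\chi .
\end{equation}
The operator $M$ is bounded from $\cC$ to $C^1([-1,0],\R^d)$, so it is compact on $\cC$.

Consider functions $v\in L^2_{\mathrm{loc}}(\R,\R^d)$ with $v(t+2)=S^{-\top}v(t)$. For any
primitive $y$ of $-Av(\cdot-1)$, the function $y(t+2)-Sy(t)$ is constant by \eqref{eq:alg}. Since
$I-S$ is invertible, exactly one primitive satisfies $y(t+2)=Sy(t)$. We denote it by $\cK v$ and
define
\begin{equation}\label{eq:Q}
Q(v)=\int_{-2}^0\Bigl(\ip{B^{-1}v}{v}-\ip{\cK v}{v}\Bigr)dt .
\end{equation}
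We compare $Q$ with the quadratic analogue of \eqref{eq:L}. On the Sobolev space
$\cH=W^{1,2}((-1,0),\R^d)$, this is the form
\[
\cW(\chi)=2\ip{A^{-1}\chi(0)}{\chi(-1)}
+\int_{-1}^0\Bigl(\ip{B(s-1)^{-1}A^{-1}\dot\chi}{A^{-1}\dot\chi}-\ip{B(s)\chi}{\chi}\Bigr)ds .
\]

\begin{lemma}[Linear dissipation]\label{lem:W}
For all $\chi\in\cH$,
\begin{equation}\label{eq:Wdiss}
\cW(\chi)-\cW(M\chi)\ge c\norm{M\chi-\chi}_{L^2}^2 .
\end{equation}
If $M\chi=\chi$, then $\cW(\eta+\chi)=\cW(\eta)$ for all $\eta\in\cH$.
\end{lemma}

\begin{proof}
Extend the solution $y$ of \eqref{eq:var} to $(-2,-1)$ by requiring that the equation also hold
almost everywhere on $(-1,0)$. Put
\[
w(t)=2\ip{A^{-1}y(t)}{y(t-1)}+\int_{t-2}^{t-1}\ip{By}{y}-\int_{t-1}^t\ip{By}{y},
\qquad \Delta(t)=S^{-1}y(t+2)-y(t).
\]
Then $w(0)=\cW(\chi)$ and $w(2)=\cW(M\chi)$. Identity \eqref{eq:basic} with $v=By$ gives
$\dot w(t)=-\ip{B\Delta}{\Delta}(t-2)$ for almost every $t>0$. Hence
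\[
\cW(\chi)-\cW(M\chi)=\int_{-2}^0\ip{B\Delta}{\Delta}\,dt .
\]
This implies \eqref{eq:Wdiss}, because $\Delta=M\chi-\chi$ on $[-1,0]$.

If $M\chi=\chi$, the same identity shows that $\Delta=0$ on $(-2,0)$. The bilinear form
associated with $\cW$, evaluated at $(\chi,\eta)$, is
\[
\ip{A^{-1}y(0)}{\eta(-1)}+\ip{A^{-\top}y(-1)}{\eta(0)}
-\int_{-1}^0\Bigl(\ip{A^{-\top}y(s-1)}{\dot\eta}+\ip{By}{\eta}\Bigr)ds .
\]
Here $-A^{-\top}y(s-1)=A^{-1}y(s+1)$ and $-B(s)y(s)=A^{-1}\dot y(s+1)$. The integral term
therefore equals $\bigl[\ip{A^{-1}y(s+1)}{\eta(s)}\bigr]_{s=-1}^{s=0}$, which cancels the first
two terms.
\end{proof}

\begin{lemma}[Duality]\label{lem:dual}
The form $\cW$ is nonnegative if and only if $Q$ is nonnegative.
\end{lemma}

\begin{proof}
Given $v$ and $b\in\R^d$, let $y=\cK v$, and let $\chi=y+b$ on $[-1,0]$. We claim that
\begin{equation}\label{eq:dual}
\cW(\chi)+\int_{-1}^0\ip{B^{-1}(v-B\chi)}{v-B\chi}\,dt=Q(v)+2\ip{A^{-1}b}{b}.
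\end{equation}
The left-hand side equals
\[
\int_{-2}^0\ip{B^{-1}v}{v}+2\ip{A^{-1}\chi(0)}{\chi(-1)}-2\int_{-1}^0\ip v\chi .
\]
Its part linear in $b$ vanishes, since $A^{-1}y(0)-\int_{-1}^0v=A^{-1}y(1)=-A^{-\top}y(-1)$. Next,
$g(t)=\ip{A^{-1}y(t)}{y(t-1)}$ satisfies $g(1)=-g(0)$ by \eqref{eq:alg}. Integrating
\eqref{eq:basic} over $[0,1]$ therefore gives
$2g(0)=\int_{-1}^0\ip vy-\int_{-2}^{-1}\ip vy$. This proves \eqref{eq:dual}.

If $\cW\ge0$, we take $b=0$ and obtain $Q\ge0$. Conversely, given $\chi\in\cH$, define
$v(s-1)=-A^{-1}\dot\chi(s)$ and $v(s)=B(s)\chi(s)$ for $s\in(-1,0)$, and extend $v$ to $\R$ by its
symmetry. Then $\chi-\cK v$ is a constant $b$ on $[-1,0]$. By \eqref{eq:dual} and (H1),
$\cW(\chi)\ge Q(v)$.
\end{proof}

\begin{proposition}[Stability criterion]\label{prop:crit}
The only possible multiplier of modulus one is $1$, and it is semisimple. The solution $x_*$ is
spectrally stable if and only if $Q\ge0$.
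\end{proposition}

\begin{proof}
Extend $\cW$ to a Hermitian form, so that \eqref{eq:Wdiss} holds for complex $\chi$. If
$M\chi=\mu\chi$ with $\mu\ne0$ and $\chi\ne0$, then $\chi$ is of class $C^1$ and
\[
(1-|\mu|^2)\,\cW(\chi)\ge c\,|\mu-1|^2\norm\chi_{L^2}^2 .
\]
Thus $|\mu|=1$ implies $\mu=1$, and $|\mu|>1$ is impossible when $\cW\ge0$. If $M\eta=\eta+\chi$
and $M\chi=\chi$, then Lemma~\ref{lem:W} gives $\cW(M\eta)=\cW(\eta)$, and hence $\chi=0$. So the
multiplier $1$ is semisimple.

Now let $x_*$ be spectrally stable and $\chi\in\cH$. By what we have just proved, $M^k\chi$
converges in $\cC$, and hence in $C^1$, to a fixed vector $\chi_\infty$ of $M$. By
Lemma~\ref{lem:W}, $\cW(\chi)\ge\cW(\chi_\infty)=0$. Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\begin{remark}
Let $A=\alpha R(\theta)$ with $0\le\theta<\pi/2$, let $H''(0)=I$, and put $\omega=\pi/2-\theta$.
In complex notation, $v(t)=e^{-i\omega t}$ satisfies $\cK v=(\alpha/\omega)v$. Hence the zero
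solution is not spectrally stable for $\alpha>\omega$. If in addition $\theta/\pi$ is rational,
the generic limit in Theorem~\ref{thm:A}\textup{(d)} is a nonconstant periodic solution with the
symmetry found in \cite{MT}.
\end{remark}

\subsection{Convergence to one solution}

In this subsection $H$ is real analytic. Then $F$ and $\cE$ are real analytic on $\cC$, because
they are built from analytic substitution operators and bounded linear and bilinear maps. We use
the following inequality of \L ojasiewicz \cite{Loj}. If $\Gamma$ is real analytic near
$0\in\R^m$, there is $\vartheta\in(0,\frac12]$ such that
$|\Gamma-\Gamma(0)|^{1-\vartheta}\le C|\nabla\Gamma|$ near $0$.

\begin{lemma}[Gradient inequality]\label{lem:loj}
Let $\Omega\subset\cC$ be a compact set containing a fixed point of $F$. Then the set $\Lambda$ of
values of $\cE$ at the fixed points in $\Omega$ is finite, and there is $\vartheta\in(0,\frac12]$
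such that
\[
\operatorname{dist}(\cE(\varphi),\Lambda)^{1-\vartheta}\le C\norm{F\varphi-\varphi}
\qquad(\varphi\in\Omega).
\]
\end{lemma}

\begin{proof}
Write $G(\varphi)=F\varphi-\varphi$, and let $G(\varphi_*)=0$. Let $\Pi$ be the spectral
projection of $DF(\varphi_*)$ for the eigenvalue $1$. It has finite rank and may be zero. The map
$\varphi\mapsto G(\varphi)+\Pi(\varphi-\varphi_*)$ has an invertible derivative at $\varphi_*$, so
it has an analytic local inverse $\Psi$.

For $\varphi$ near $\varphi_*$, put $\tilde\varphi=\Psi(\Pi(\varphi-\varphi_*))$. Then
$\norm{\varphi-\tilde\varphi}\le C\norm{G(\varphi)}$, so $\norm G\le C\norm{G(\varphi)}$ on the
segment from $\varphi$ to $\tilde\varphi$. By \eqref{eq:grad},
$|\cE(\varphi)-\cE(\tilde\varphi)|\le C\norm{G(\varphi)}^2$. \L ojasiewicz's inequality for
$\cE\circ\Psi$ on the range of $\Pi$, together with \eqref{eq:grad}, gives
$|\cE(\tilde\varphi)-\cE(\varphi_*)|^{1-\vartheta}\le C\norm{G(\varphi)}$. Therefore
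\[
|\cE(\varphi)-\cE(\varphi_*)|^{1-\vartheta}\le C\norm{G(\varphi)}
\]
in an open neighborhood of $\varphi_*$. In particular, $\cE$ is constant on the fixed points in
this neighborhood. Finitely many such neighborhoods cover the fixed points in $\Omega$, and we
take the smallest of their exponents. On the rest of $\Omega$, $\norm G$ has a positive lower
bound and $\cE$ is bounded.
\end{proof}

\begin{proposition}[Finite length]\label{prop:length}
Let $\Omega\subset\cC$ be compact, and suppose that $\varphi_k=F^k\varphi\in\Omega$ for all
$k\ge1$. Then $\varphi_k$ converges to a fixed point $\varphi_\infty$. There are $\eta,C>0$,
depending only on $\Omega$, such that $e_j=\cE(\varphi_j)-\cE(\varphi_\infty)$ satisfies
\begin{equation}\label{eq:length}
\norm{\varphi_{j+1}-\varphi_\infty}\le Ce_j^\vartheta
\qquad\text{whenever }j\ge1\text{ and }e_j\le\eta .
\end{equation}
\end{proposition}

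\begin{proof}
The sequence $\cE(\varphi_k)$ decreases to a limit. By \eqref{eq:descent}, all accumulation points
of $\varphi_k$ are fixed points, so this limit lies in $\Lambda$. Let $e_k\ge0$ be the difference
between $\cE(\varphi_k)$ and the limit. Choose $\eta\in(0,1]$ smaller than half of every gap
between points of $\Lambda$. If $e_k\le\eta$, then Lemma~\ref{lem:loj} and \eqref{eq:descent} give
\[
e_{k+1}^{1-\vartheta}\le C\norm{\varphi_{k+2}-\varphi_{k+1}}\le C\sqrt{e_k-e_{k+1}} .
\]
We claim that $\sqrt{e_k-e_{k+1}}\le C(e_k^\vartheta-e_{k+1}^\vartheta)$. We may assume $e_k>0$.
If $e_{k+1}\ge e_k/2$, the claim follows from the last display and the inequality
$e_k^\vartheta-e_{k+1}^\vartheta\ge\vartheta e_k^{\vartheta-1}(e_k-e_{k+1})$. Otherwise,
$e_k^\vartheta-e_{k+1}^\vartheta\ge(1-2^{-\vartheta})e_k^\vartheta\ge c\sqrt{e_k}$. Summing over
$k\ge j$, we get $\sum_{k>j}\norm{\varphi_{k+1}-\varphi_k}\le Ce_j^\vartheta$.
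\end{proof}

\subsection{Generic initial histories and proof of Theorem~\ref{thm:A}}

We call a fixed point of $F$ \emph{unstable} if it has a multiplier of modulus greater than one.

\begin{lemma}[Exceptional histories]\label{lem:meager}
The set of $\varphi\in\cC$ for which $F^k\varphi$ converges to an unstable fixed point is meager.
\end{lemma}

\begin{proof}
The derivative of the time-one map at $\varphi$ sends $\chi$ to the function
\[
s\mapsto\chi(0)-A\int_{-1}^sH''(\varphi(r))\chi(r)\,dr .
\]
Its range is dense in $\cC$. Indeed, to approximate $g\in C^1$, take
$\chi=-H''(\varphi)^{-1}A^{-1}\dot g$ and modify it on a short interval so that $\chi(0)=g(-1)$.
Hence every $DF^k(\varphi)$ has dense range.

Let $\varphi_*$ be an unstable fixed point and $M=DF(\varphi_*)$. Split $\chi=\chi^u+\chi^s$
according to the spectrum of $M$ outside and inside the closed unit disk. There are
$\lambda>\lambda'>1$ and an equivalent norm with
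\[
\norm\chi=\max\{\norm{\chi^u},\norm{\chi^s}\},\qquad
\norm{M\chi^u}\ge\lambda\norm{\chi^u},\qquad\norm{M\chi^s}\le\lambda'\norm{\chi^s}.
\]
Choose $\varepsilon<(\lambda-\lambda')/2$ and a closed ball $U$ around $\varphi_*$ on which
$\norm{DF-M}\le\varepsilon$. Suppose that the difference of two points of $U$ lies in the open cone
$\{\norm{\chi^u}>\norm{\chi^s}\}$. Then the difference of their images lies in this cone and is
longer by a factor of at least $\lambda-\varepsilon>1$. So the two orbits cannot both stay in $U$.

The set $Z_{U,k}=\{\varphi:F^j\varphi\in U\text{ for all }j\ge k\}$ is closed. Given
$\varphi\in Z_{U,k}$, choose $\chi$ with $DF^k(\varphi)\chi$ in the cone. Then
$F^k(\varphi+s\chi)-F^k\varphi$ lies in the cone for small $s>0$, so
$\varphi+s\chi\notin Z_{U,k}$. Thus $Z_{U,k}$ is nowhere dense. Since $\cC$ is separable, the
interiors of countably many balls $U$ cover all unstable fixed points. The corresponding sets
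$Z_{U,k}$ cover the set in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $x$ be a bounded solution. By Lemma~\ref{lem:S}, the histories $\varphi_k=S^{-k}x_{2k}$,
$k\ge1$, are bounded in $C^1$, so they lie in a compact subset of $\cC$. The sequence
$\cE(\varphi_k)$ converges. Applying \eqref{eq:descent} to $\varphi_k$ gives
$\max_{[2k,2k+2]}|\delta|\to0$. With Proposition~\ref{prop:L}, this proves (a). Part (b) is
Proposition~\ref{prop:crit}. If $H$ is analytic, $\varphi_k$ converges to a fixed point by
Proposition~\ref{prop:length}. Continuous dependence on the initial history and the boundedness of
$S^k$ give (c).

For (d), put $\cE_\infty(\varphi)=\cE(\varphi_\infty)=\inf_k\cE(F^k\varphi)$. This function is
upper semicontinuous. By Proposition~\ref{prop:L}, the iterates $F^k\varphi$, $k\ge1$, of a
bounded open set lie in one compact set. On such an open set $\cE_\infty$ takes finitely many
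values, by Lemma~\ref{lem:loj}, and the points where it takes the smallest one form an open
subset. Hence the set $\mathcal G$ where $\cE_\infty$ is locally constant is open and dense.

The map $\varphi\mapsto\varphi_\infty$ is continuous on $\mathcal G$. Indeed, $e_j$ and
$\varphi_{j+1}$ depend continuously on $\varphi\in\mathcal G$. For large $j$, the right-hand side
of \eqref{eq:length} is therefore small on a whole neighborhood of a given point. Isolated
eigenvalues persist under perturbation, so instability is an open condition among fixed points. If
some $\varphi\in\mathcal G$ had an unstable limit, then so would all nearby histories. This
contradicts Lemma~\ref{lem:meager} and Baire's theorem.
\end{proof}

\section{The car-following model}\label{sec:ring}

Throughout this section $V$ is of class $C^1$ and $V'>0$.

\subsection{Reduction to a scalar profile}

Let $\R^N_0=\{x\in\R^N:\sum_nx_n=0\}$ with the Euclidean inner product, and let $(Tx)_n=x_{n+1}$.
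On this space we set
\[
x_n=h_n-\ell,\qquad A=I-T,\qquad H(x)=\sum_n\int_\ell^{\ell+x_n}V(h)\,dh .
\]
The gradient $\nabla H(x)$ is the orthogonal projection of $(V(h_n))_n$ onto $\R^N_0$. Since $I-T$
annihilates constant vectors, \eqref{eq:ring} becomes \eqref{eq:DDE}. We have
$\ip{Ax}{x}=\frac12\sum_n(x_{n+1}-x_n)^2$, which gives (H1). From $A=-TA^\top$ we get $S=T$, so
(H2) holds. If $V(h)=o(|h|)$, then (H3) holds as well.

The star-shaped solutions are thus exactly the waves \eqref{eq:whitham}. Their profiles are
functions on the circle $\T=\R/2N\Z$ with mean $\ell$. We write
\[
u=V(\phi),\qquad a=V'(\phi),\qquad (K\zeta)(t)=\int_{t-1}^{t+1}\zeta(s)\,ds .
\]
Then, for some constant $\gamma$,
\begin{equation}\label{eq:profile}
\dot\phi(t)=u(t+1)-u(t-1),\qquad \phi=\gamma+Ku,\qquad \dot u=aK\dot u .
\end{equation}
For $\zeta\in L^2(\T)$, define
\[
q(\zeta)=\int_\T\Bigl(\frac{\zeta^2}{a}-\zeta K\zeta\Bigr)dt .
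\]
The $N$ intervals of length two centered at the points $t+2n$ tile $\T$, so
\begin{equation}\label{eq:tile}
\sum_{n=0}^{N-1}(K\zeta)(t+2n)=\int_\T\zeta .
\end{equation}

\begin{lemma}[Scalar stability inequality]\label{lem:scalar}
If the wave is spectrally stable, then
\begin{equation}\label{eq:q}
q(\zeta)+\frac1N\Bigl(\int_\T\zeta\Bigr)^2\ge0\qquad\text{for all }\zeta\in L^2(\T).
\end{equation}
\end{lemma}

\begin{proof}
Let $v(t)$ be the projection of $(\zeta(t+2n))_n$ onto $\R^N_0$. Then
$(\cK v)_n(t)=(K\zeta)(t+2n)-\frac1N\int_\T\zeta$. Indeed, this function has the required
derivative and symmetry, and it takes values in $\R^N_0$ by \eqref{eq:tile}. Moreover,
\[
\ip{B^{-1}v}{v}(t)=\max_{x\in\R^N_0}\sum_n\bigl(2\zeta(t+2n)x_n-a(t+2n)x_n^2\bigr)
\le\sum_n\frac{\zeta(t+2n)^2}{a(t+2n)} .
\]
Hence the left-hand side of \eqref{eq:q} is at least $Q(v)$, and Proposition~\ref{prop:crit}
applies.
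\end{proof}

\subsection{The number of jams}

Sturm's oscillation theorem is not available for the operator $K$. We replace it by the following
argument, in which a rank-two correction of $K$ plays the role of Dirichlet conditions at two
points.

\begin{proposition}[Two sign changes]\label{prop:signs}
Let $N\ge2$, and let $a$ be a positive continuous function on $\T$ for which \eqref{eq:q} holds.
Let $\xi\not\equiv0$ be continuous, with $\xi=aK\xi$ and $\int_\T\xi=0$. Then $\T$ splits into two
arcs such that, apart from finitely many points, $\xi>0$ on one and $\xi<0$ on the other.
\end{proposition}

\begin{proof}
After a translation, $\xi(0)=0$. For $r$ in the interval $J=[2,2N-2]$, let $\sigma_r=1$ on $(0,r)$
and $\sigma_r=-1$ on $(r,2N)$, and put
\[
q_r(\zeta)=q(\zeta)+(K\zeta)(0)^2+(K\zeta)(r)^2 .
\]
We call the disjoint arcs $W_0=(-1,1)$ and $W_r=(r-1,r+1)$ the \emph{windows}. Writing $|s-t|$ for
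the distance on $\T$, we have
\begin{equation}\label{eq:gauge}
q_r(\sigma_rf)=\int\frac{f^2}{a}-\iint k_r(s,t)f(s)f(t)\,ds\,dt,
\end{equation}
where
\[
k_r(s,t)=\sigma_r(s)\sigma_r(t)
\Bigl(\mathbf 1_{|s-t|<1}-\mathbf 1_{s,t\in W_0}-\mathbf 1_{s,t\in W_r}\Bigr).
\]
Two points at distance less than one that are separated by $0$ or $r$ lie in a common window. Two
points in a common window at distance greater than one lie on opposite sides of its center. Hence,
almost everywhere, $k_r(s,t)=1$ in the two cases
\begin{equation}\label{eq:rel}
\begin{aligned}
&|s-t|<1\ \text{ and $s,t$ are not in a common window},\\
&|s-t|>1\ \text{ and $s,t$ are in a common window},
\end{aligned}
\end{equation}
and $k_r(s,t)=0$ otherwise. In particular, $k_r\ge0$, so that
$q_r(\sigma_r|f|)\le q_r(\sigma_rf)$.

\smallskip
\emph{Step 1: $q_r\ge0$ for some $r\in J$.}
Suppose not. Then for every $r\in J$ there is $f\ge0$ such that $\zeta=\sigma_rf$ satisfies
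$q_r(\zeta)<0$. For any such $\zeta$, put $m=\int_\T\zeta$. By \eqref{eq:q} and $N\ge2$,
\[
\bigl((K\zeta)(0)+(K\zeta)(r)\bigr)^2\le2(K\zeta)(0)^2+2(K\zeta)(r)^2<-2q(\zeta)\le m^2 .
\]
Thus $m\ne0$. If $r=2$, then $\zeta\le0$ outside the two windows. This gives
$m\le(K\zeta)(0)+(K\zeta)(r)<|m|$, so $m<0$. If $r=2N-2$, then $\zeta\ge0$ outside the windows,
and in the same way $m>0$.

Let $J_\pm$ be the set of $r\in J$ for which such an $f$ exists with $\pm m>0$. These sets are
open in $J$, because $r\mapsto\sigma_rf$ is continuous in $L^2$. They are nonempty and cover $J$,
so they have a common point $r$. Let $f_0$ and $f_1$ be two corresponding functions, and put
$f_\lambda=((1-\lambda)f_0^2+\lambda f_1^2)^{1/2}$ for $0\le\lambda\le1$. The Cauchy--Schwarz
inequality gives
\[
f_\lambda(s)f_\lambda(t)\ge(1-\lambda)f_0(s)f_0(t)+\lambda f_1(s)f_1(t).
\]
By \eqref{eq:gauge}, $q_r(\sigma_rf_\lambda)<0$ for every $\lambda$. But $\int\sigma_rf_\lambda=0$
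for some $\lambda$, which contradicts $m\neq0$.

\smallskip
\emph{Step 2: we can choose $r$ with $q_r\ge0$ and $\xi(r)=0$.}
Take $r$ from Step 1, and suppose that $\xi(r)\ne0$. Given $\zeta$, choose $b\in\R$ with
$K(\zeta-b\xi)(r)=0$. Since $\xi=aK\xi$ and $(K\xi)(0)=0$,
\[
q(\zeta)+(K\zeta)(0)^2=q_r(\zeta-b\xi)\ge0 .
\]
Hence $q_{r'}\ge0$ for all $r'\in J$. By \eqref{eq:tile}, $\sum_{n=1}^{N-1}(K\xi)(2n)=0$. So
$K\xi$, and with it $\xi$, has a zero $r'\in J$. We replace $r$ by $r'$.

\smallskip
\emph{Step 3: positivity.}
The function $f=\sigma_r\xi$ is continuous, and
$0\le q_r(\sigma_r|f|)\le q_r(\sigma_rf)=q_r(\xi)=0$. Thus $f$ and $|f|$ lie in the kernel of the
nonnegative form \eqref{eq:gauge}. Let $g$ be the positive or the negative part of $f$. Then
\[
g(t)=a(t)\int k_r(s,t)g(s)\,ds
\]
for almost every $t$, and by continuity for all $t\notin\Sigma=\{0,\pm1,r,r\pm1\}$. From now on we
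disregard the points of $\Sigma$. If $g(s)>0$ and the pair $(s,t)$ is as in \eqref{eq:rel}, then
$g(t)>0$.

We claim that $g(s)>0$ implies $g>0$ on $(s-1,s+1)$. This is clear if $s$ lies outside the
windows. Let $s$ lie in one half of a window. By the second case of \eqref{eq:rel}, $g$ is
positive at points arbitrarily close to the outer end of the other half. It is therefore positive
on the whole first half, and then on the whole window. By the first case, it is also positive on
the two unit intervals adjacent to the window. This proves the claim.

Consequently, $g$ vanishes identically or is positive on $\T\setminus\Sigma$. So $\sigma_r\xi$ has
one strict sign on $\T\setminus\Sigma$.
\end{proof}

\subsection{Reflection symmetry and elliptic functions}

The next proof uses a moving-plane argument on the circle, in the spirit of \cite{GNN}.

\begin{proposition}[Shape of stable waves]\label{prop:shape}
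Every nonconstant spectrally stable wave is a single-jam wave.
\end{proposition}

\begin{proof}
By \eqref{eq:profile} and Lemma~\ref{lem:scalar}, Proposition~\ref{prop:signs} applies to
$\xi=\dot u$. Hence there are $t_0<t_1<t_0+2N$ such that $\phi$ is strictly increasing on
$[t_0,t_1]$ and strictly decreasing on $[t_1,t_0+2N]$. For $h$ in the range of $\phi$, the set
$\{\phi\ge h\}\cap[t_0,t_0+2N]$ is an interval $[m(h)-\rho(h),m(h)+\rho(h)]$, with $m$ continuous
and $0\le\rho\le N$. Translate time so that $\max m=m(h_*)=0$. The intervals are nested, so
$|m(h)|\le|\rho(h)-\rho(h_*)|\le N$. Thus all centers lie in $[-N,0]$.

For $t\in[0,N]$, the point $-t$ is at least as close on $\T$ to each center as $t$ is. Therefore
$w(t)=\phi(-t)-\phi(t)\ge0$ on $[0,N]$. The function $z(t)=u(-t)-u(t)$ has the same sign as $w$
and is odd about $0$ and about $N$. By \eqref{eq:profile}, $w=Kz$, that is,
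\[
w(t)=\int_{|t-1|}^{N-|N-t-1|}z(s)\,ds\qquad(0<t<N).
\]
A zero of $w$ in $(0,1)$ or in $(N-1,N)$ thus produces a zero at $1$ or at $N-1$. A zero
$t\in[1,N-1]$ forces $w=0$ on $[t-1,t+1]$. Hence $w\equiv0$ as soon as $w$ has a zero in $(0,N)$.

Such a zero exists. If $0<\rho(h_*)<N$, then $w(\rho(h_*))=0$. If $\rho(h_*)=0$, then
$\dot\phi(0)=0$, which means $w(1)=0$ by \eqref{eq:profile}. If $\rho(h_*)=N$, then
$\dot\phi(N)=0$, which means $w(N-1)=0$. So $\phi$ is even, and its only extremum points are $0$
and $N$.
\end{proof}

In the next proof, $g$ is suggested by the second flow of the Volterra and modified Volterra
lattices, and $\mathcal J$ is a biquadratic invariant of the type introduced by McMillan
\cite{McM}. The link between \eqref{eq:ring} and integrable lattices goes back to
\cite{Whitham,IIN}.

\begin{proposition}[Elliptic profiles]\label{prop:ell}
Let $V'=p(V)$ with $p(u)=p_0+p_1u+p_2u^2$. For every spectrally stable wave, $\dot u^2$ is a
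polynomial in $u$ of degree at most four.
\end{proposition}

\begin{proof}
We may assume that $u$ is even and strictly decreasing on $[0,N]$. Write $u_j(t)=u(t+j)$, and
similarly for other functions. Then $a=p(u)$ and $\dot u=a\,(u_1-u_{-1})$. Consider the even
function
\[
g=p(u)(u_1+u_{-1})+p_1u^2 .
\]
Differentiation gives
\begin{align*}
\dot g/a&=(p_1+2p_2u)(u_1^2-u_{-1}^2)+2p_1u(u_1-u_{-1})+p(u_1)(u_2-u)+p(u_{-1})(u-u_{-2})\\
&=p_1(u_1^2-u_{-1}^2)+p(u_1)(u_2+u)-p(u_{-1})(u+u_{-2})=g_1-g_{-1}.
\end{align*}
Thus $\dot g=aK\dot g$. Choose $\kappa$ so that the odd function $\xi=\dot g-\kappa\dot u$ has
integral zero over $[0,N]$. If $\xi\not\equiv0$, it has opposite signs at two points $0<s<t<N$.
Its signs at $-t,-s,s,t$ then alternate, contrary to Proposition~\ref{prop:signs}. Hence
$g=\kappa u+\lambda$ for a constant $\lambda$.

The polynomial
\[
\mathcal J(x,y)=p(x)y^2+(p_1x^2-\kappa x-\lambda)y+p_0x^2-\lambda x
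\]
is symmetric in $x$ and $y$. The relation $g=\kappa u+\lambda$ gives
$\partial_y\mathcal J(u,u_{\pm1})=\pm\dot u$. By symmetry,
$\partial_x\mathcal J(u,u_1)=-\dot u_1$. Hence $\mathcal J(u,u_1)$ is a constant $\mathcal J_0$.
Now $\dot u^2=(\partial_y\mathcal J(u,u_1))^2$ is the discriminant of the quadratic equation
$\mathcal J(u,y)=\mathcal J_0$, so
\[
\dot u^2=(p_1u^2-\kappa u-\lambda)^2-4p(u)\bigl(p_0u^2-\lambda u-\mathcal J_0\bigr).\qedhere
\]
\end{proof}

\subsection{Long circuits and proof of Theorem~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (a) follows from Theorem~\ref{thm:A}(a) and (c), and part (b) is
Proposition~\ref{prop:shape}. For the uniform flow, $\zeta(t)=\cos(\pi t/N)$ has mean zero and
$K\zeta=\frac{2N}{\pi}\sin(\frac\pi N)\,\zeta$. It violates \eqref{eq:q} when \eqref{eq:unstable}
holds. Together with Theorem~\ref{thm:A}(d), this proves (c). Part (d) is
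Proposition~\ref{prop:ell}.

We turn to (e). The function $Y(h)=h-2V(h)$ is strictly increasing, then strictly decreasing, and
then strictly increasing. The conditions \eqref{eq:maxwell} say that, for some $\gamma$,
\[
Y(h_-)=Y(h_+)=\gamma,\qquad\int_{h_-}^{h_+}(Y-\gamma)\,dh=0 .
\]
In this case $Y-\gamma$ has three zeros, and $h_\pm$ are the outer ones. On the interval of values
$\gamma$ with three zeros, the integral between the outer zeros has derivative $-(h_+-h_-)<0$ with
respect to $\gamma$. So there is at most one pair $h_\pm$.

Let $\phi_N=\gamma_N+KV(\phi_N)$ be spectrally stable profiles. For large $N$, condition
\eqref{eq:unstable} holds, so they are single-jam waves. Since $\phi_N$ has mean $\ell$, we have
$|\phi_N-\ell|\le4\max|V(\phi_N)|$. By the growth assumption on $V$, the sequences $\phi_N$ and
$\gamma_N$ are uniformly bounded. Translate time so that $\phi_N(0)=\ell$ and $\dot\phi_N(0)\ge0$.
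By \eqref{eq:profile}, every subsequence has a further subsequence along which
$\gamma_N\to\gamma$ and $\phi_N\to\phi$ in $C^1_{\mathrm{loc}}(\R)$. The limit is bounded and
satisfies \eqref{eq:profile} on $\R$.

Define $u$, $a$ and $q$ for this limit, with integrals over $\R$. Letting $N\to\infty$ in
\eqref{eq:q} gives $q(\zeta)\ge0$ for compactly supported $\zeta$, and hence for all
$\zeta\in L^2(\R)$. If $\phi$ were the constant $\ell$, the indicator function of a long interval
would violate this inequality, since $2V'(\ell)>1$. So $\xi=\dot u\not\equiv0$.

The function $\xi$ is bounded. It is also integrable, because the total variation of $V(\phi_N)$
over a period is uniformly bounded. Therefore $0\le q(|\xi|)\le q(\xi)=0$, and $|\xi|=aK|\xi|$. It
follows that the zero set of $\xi$ is both open and closed, so it is empty. Thus $\phi$ increases
strictly between two limits $h_-<\ell<h_+$, and $Y(h_\pm)=\gamma$. Integrating the identity
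\[
V(\phi(t))\,\dot\phi(t)=\frac d{dt}\int_{t-1}^tu(s)u(s+1)\,ds
\]
over $\R$ gives $\int_{h_-}^{h_+}V=V(h_+)^2-V(h_-)^2$. Together with $Y(h_-)=Y(h_+)$, this is
\eqref{eq:maxwell}. In particular, the pair $h_\pm$ exists and does not depend on the subsequence.

Evaluating $\phi_N=\gamma_N+KV(\phi_N)$ at a maximum point gives $Y(\max\phi_N)\le\gamma_N$. Since
$Y>\gamma$ on $(h_+,\infty)$, we get $\limsup\max\phi_N\le h_+$. The local convergence to $\phi$
gives $\liminf\max\phi_N\ge h_+$. In the same way, $\min\phi_N\to h_-$. The local convergence also
shows that $\phi_N$ rises from $h_-+\varepsilon$ to $h_+-\varepsilon$ in a bounded time, and by
symmetry it falls back in the same time. These statements hold along a subsequence of every
subsequence, so they hold for the whole sequence. The headways at time $t$ are the values
$\phi_N(t+2n)$, and the last assertion follows.
\end{proof}

\begin{remark}
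Propositions~\ref{prop:shape} and~\ref{prop:ell} need no growth condition on $V$, and a solution
with positive headways is bounded because their sum is fixed. Hence the results also apply to
Newell's exponential function $V$. Every collision-free solution converges to a wave
\eqref{eq:whitham}. Unless its initial history lies in the meager set of Lemma~\ref{lem:meager},
the limit is the uniform flow or an elliptic single-jam wave.
\end{remark}

\section*{Concluding remarks}

For the systems \eqref{eq:DDE}, the relation $x(t+2)=Sx(t)$ follows from convexity and the
invariance of the potential. Neither integrability nor a continuous symmetry is needed. The proof
has three steps. The functional \eqref{eq:L} forces the symmetry and, for analytic potentials,
convergence to one solution. Its second variation turns the Floquet problem into the sign of the
form $Q$. For the car-following model, this sign condition allows only one jam.

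Some questions remain. We have not proved that the stable single-jam wave is unique up to a time
shift, nor have we matched the constants in Proposition~\ref{prop:ell} with the theta-function
parameters of \cite{IIN,Nak}. For the hyperbolic tangent model, the computations in \cite{Bif}
suggest uniqueness. We have not estimated the time needed for jams to merge, which is very long in
the simulations of \cite{IINOY,Nak}. The model \eqref{eq:ring} does not prevent negative headways,
and we have not characterized the collision-free histories. Finally, the symmetry uses identical
drivers, and the global dynamics for different functions $V_n$ or different reaction times is not
covered here.

\end{document}
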